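\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gabc}{g_{abc}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Dirac spectrum and homogeneity]{The Dirac spectrum detects homogeneity of nearly round 3-spheres}
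\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every left-invariant metric on $S^3$ or $\SO(3)$ which is sufficiently close to a round one is determined by its Dirac spectrum among all closed connected Riemannian spin manifolds. Nothing is assumed about the symmetry, curvature or topology of the other manifold. For arbitrary quotients of these spheres, the Dirac spectrum determines the universal Riemannian covering. The proof rests on an inequality between heat invariants of a shifted Dirac operator whose equality cases are the homogeneous metrics.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The spectrum of the Dirac operator $D$ does not in general determine a closed Riemannian spin manifold. There are Dirac isospectral lens spaces~\cite{BL}, and even continuous Dirac isospectral families of nilmanifolds~\cite{AB}. Uniqueness results therefore usually compare a metric only with the other members of a small, explicit family.

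A basic such family consists of the left-invariant metrics on $S^3\cong\SU(2)$. Up to isometry, these are the metrics $\gabc$ with orthonormal frame $\{a\mathbf i,b\mathbf j,c\mathbf k\}$, where $a,b,c>0$. Kling and Schueth~\cite{KS} proved that the Dirac spectrum distinguishes them from one another, on $S^3$ as well as on $\SO(3)$. For the Laplacian on functions this is due to Lauret~\cite{La} and to Lin, Schmidt, and Sutton~\cite{LSS}, who also treat locally homogeneous manifolds. For the Laplacian on $1$-forms it is due to Henkel and Lauret~\cite{HL}. In all of these results, both metrics are \emph{assumed} to be locally homogeneous.

One would like to know whether the spectrum itself forces homogeneity. For constant curvature in dimension three it does, by the first three heat invariants; see~\cite{Ta1} for the Laplacian and formula~\eqref{eq:a012} below for~$D$. Our first main theorem settles the question for an open set of parameters $(a,b,c)$. Manifolds are always assumed to be connected, and spectra are counted with multiplicities.

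\begin{theorem}\label{thm:main}
There exists $\eps>0$ such that the following holds whenever $\max\{a,b,c\}\le(1+\eps)\min\{a,b,c\}$. Let $M$ be any closed Riemannian spin manifold.
\begin{itemize}
\item[(i)] If $M$ is Dirac isospectral to $(S^3,\gabc)$, then it is isometric to $(S^3,\gabc)$.
\item[(ii)] If $M$ is Dirac isospectral to $(\SO(3),\gabc)$ with one of its two spin structures, then it is isometric to $(\SO(3),\gabc)$.
\end{itemize}
\end{theorem}

This can be viewed as an analog of the theorem of Hezari and Zelditch~\cite{HZ} on ellipses of small eccentricity. It follows from our second main theorem, in which $\eps$ does not depend on the fundamental group.

\begin{theorem}\label{thm:cover}
There exists $\eps>0$ with the following property. Let $M'$ be a closed spin manifold whose universal Riemannian covering is $(S^3,\gabc)$, where $\max\{a,b,c\}\le(1+\eps)\min\{a,b,c\}$. Then every closed Riemannian spin manifold which is Dirac isospectral to $M'$ has universal Riemannian covering $(S^3,\gabc)$, too.
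\end{theorem}

Our $\eps$ is not explicit, and we do not know whether the theorems hold for all $a,b,c$.

The proof has a local and a global part. Near a metric of constant curvature, Tanno~\cite{Ta2} and Sharafutdinov~\cite{Sh} used heat invariants of the Laplacian to single out that one metric. We have to single out a whole family, and for this we use the asymmetry of the Dirac spectrum. Scale the metric to mean scalar curvature~$6$, and let $A_k$ be the $k$-th heat invariant of $(D+\frac12)^2$, divided by the volume. We find a function $\Phi$ such that
$$A_4\le\Phi(A_2,A_3)$$
for all metrics near the round one, with equality precisely for those which are isometric, by an orientation-preserving map, to left-invariant metrics.

It remains to show that an isospectral manifold is covered by a nearly round sphere. For the Laplacian, the compactness theory in dimension three~\cite{An,BPP,LWZ} starts from the $L^2$-bound on curvature given by the heat invariant $a_2$. For the Dirac operator, $a_2$ controls only the traceless Ricci tensor. The almost-Schur lemma of De Lellis and Topping~\cite{DT} would give the missing bound on the scalar curvature, but it requires $\Ric\ge0$. A recent theorem of Wang and Wei~\cite{WW} shows that the manifolds in question are diffeomorphic to spherical space forms, but we need control of the metric. We obtain it by localizing the argument of~\cite{DT} and combining it with comparison techniques for integral curvature bounds, which go back to Petersen, Sprouse, and Wei~\cite{PS,PW} and to Aubry~\cite{Au}.

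Section~\ref{sec:prelims} collects the facts we need about Dirac spectra and heat invariants. The inequality above is proved in Section~\ref{sec:local}, and the curvature estimate in Section~\ref{sec:schur}. In Section~\ref{sec:final} we deduce the two main theorems.

\section{Preliminaries}\label{sec:prelims}

\noindent
On a closed Riemannian $3$-manifold we write $s$ for the scalar curvature, $\bar s=\fint s$ for its mean value, and $E=\Ric-\frac s3g$. We normalize Clifford multiplication by $e_1e_2e_3=-1$. Reversing the orientation then changes the sign of the Dirac spectrum.

Let $g_0=g_{111}$ be the round metric on $S^3=\SU(2)$, and let $X_1,X_2,X_3$ be its standard oriented left-invariant frame. In this frame, spinors are maps $S^3\to\C^2$, the vector $e_\ell$ acts as the matrix $X_\ell\in\mathfrak{su}(2)$, and $D=\sum_\ell e_\ell\cdot X_\ell-\frac32$; see \cite{Ba} or \cite[Section~2]{KS}. Each left-invariant metric is isometric to some $\gabc$, and so is each metric obtained from $\gabc$ by permuting $a,b,c$. These isometries can be chosen to preserve the orientation.

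\begin{remark}\label{rem:spectra}
The following spectra are computed in~\cite{Ba}.

(i) Let $V_n=\operatorname{Sym}^n\C^2$. Under left and right translations, the spinors on $(S^3,g_0)$ decompose as $\bigoplus_nV_n\otimes(V_n\otimes\C^2)$. The operator
$$P\coloneqq D+\tfrac12$$
equals $-(n+1)$ on $V_n\otimes V_{n+1}$ and $n+1$ on $V_n\otimes V_{n-1}$. Thus $m\in\Z$ has multiplicity $m(m-1)$, and $P^2=\Delta+1$ acts componentwise.

(ii) For the Berger metric $g_{a11}$ put $\delta=a^2-1$. Then $s=8-2a^{-2}$. The eigenvalues of $D+\frac1{2a}$ are, for $N\ge1$, the number $-aN$ with multiplicity $2N$, and the numbers
$$\pm\sqrt{N^2+\delta l^2},\qquad |l|<N,\quad l\equiv N \bmod 2,$$
each with multiplicity $N$.
\end{remark}

For $\mu\in\R$, the operator $(D+\mu)^2$ on a closed spin $3$-manifold is of Laplace type, so
$$\Tr e^{-t(D+\mu)^2}\sim(4\pi t)^{-3/2}\sum_{k\ge0}a_k(g,\mu)\,t^k\qquad(t\searrow0).$$
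Here $a_k(g,\mu)$ is the integral of a universal polynomial of weight $2k$ in $\mu$ and the tensors $\nabla^j\Ric$, which have weights $1$ and $j+2$, respectively. It does not depend on the spin structure. For a smooth family of operators, the expansion may be differentiated with respect to the parameters \cite[Chapter~2]{BGV}.

\begin{remark}\label{rem:heat}
Write $a_k(g)=a_k(g,0)$, and recall that $|R|^2=4|\Ric|^2-s^2$ in dimension three.

(i) The formulas of Dlubek and Friedrich (see \cite[Section~4]{KS}) become
\begin{equation}\label{eq:a012}
a_0=2\vol(M),\qquad a_1=-\frac16\int s,\qquad a_2=-\frac1{20}\int|E|^2 .
\end{equation}

(ii) Consider an operator $\nabla^*\nabla-\mathcal E$ with bundle curvature $\Omega$, and put $j=k-2\ge1$. By Branson, Gilkey, and {\O}rsted~\cite{BGO}, its $k$-th heat invariant is a positive multiple of
\begin{multline*}
(-1)^k\int\operatorname{tr}\bigl\{(k^2-k-1)|\nabla^js|^2+2|\nabla^j\Ric|^2+4(2k+1)(k-1)\nabla^js\cdot\nabla^j\mathcal E\\
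+2(2k+1)\nabla^j\Omega\cdot\nabla^j\Omega+4(4k^2-1)\nabla^j\mathcal E\cdot\nabla^j\mathcal E\bigr\},
\end{multline*}
up to terms with at least three factors. For $D^2$ we have $\mathcal E=-s/4$ and $\operatorname{tr}(\nabla^j\Omega\cdot\nabla^j\Omega)=-\frac14|\nabla^jR|^2$. Hence, for $k\ge3$,
\begin{equation}\label{eq:leading}
a_k(g)=\gamma_k\int\Bigl((2k-1)|\nabla^{k-2}E|^2+\frac{k-2}6|\nabla^{k-2}s|^2\Bigr)+\int\mathcal R_k ,
\end{equation}
where $\gamma_k\ne0$, and each monomial of $\mathcal R_k$ has weight $2k$ and at least three factors $\nabla^i\Ric$.
\end{remark}

\begin{definition}
If $\bar s>0$, let $\hat g=\frac{\bar s}6g$ be the multiple of $g$ with mean scalar curvature~$6$, and put
$$A_k(g)\coloneqq a_k(\hat g,\tfrac12)/\vol(M,\hat g).$$
\end{definition}

By~\eqref{eq:a012}, the spectrum of $D$ determines $\bar s$, and therefore every $A_k$. The $A_k$ are invariant under scaling, orientation-preserving diffeomorphisms, and finite coverings.

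For $k\le4$, the functionals $a_k(\,\cdot\,,\frac12)$ and $A_k$ extend smoothly to the metrics of Sobolev class $H^4$ near $g_0$. Indeed, after integration by parts, each monomial is a product of undifferentiated curvature factors, which lie in $H^2\subset L^\infty$, and at most two factors $\nabla\Ric$ or $\nabla^2\Ric$, which lie in $L^2$.

\section{A spectral characterization of the left-invariant metrics}\label{sec:local}

\noindent
In this section we prove the local form of our results.

\begin{theorem}\label{thm:local}
There are a smooth function $\Phi$ near $0\in\R^2$ and an $H^4$-neighborhood $\mathcal U$ of $g_0$ such that the following holds for all smooth $g\in\mathcal U$.
\begin{itemize}
\item[(i)] $A_4(g)\le\Phi(A_2(g),A_3(g))$. Equality holds if and only if there is an orientation-preserving isometry from $g$ to a left-invariant metric near $g_0$.
\item[(ii)] If $\bar s,A_2,A_3,A_4$ take the same values on $g$ and on some $\gabc\in\mathcal U$, then $g$ is isometric to $\gabc$.
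\end{itemize}
\end{theorem}

\subsection{The invariants of left-invariant metrics}

The shift by $\frac12$ makes the higher heat invariants vanish to high order along the left-invariant metrics.

\begin{lemma}\label{lem:berger}
For each $k\ge2$ there is $\beta_k\ne0$ such that $A_k(g_{a11})=\beta_k\delta^k+O(\delta^{k+1})$ as $\delta=a^2-1\to0$.
\end{lemma}

\begin{proof}
Let $F(x)=e^{-tx^2}$ and $Q=D+\frac1{2a}$, and write $\Tr F(Q+\mu)\sim\sum_kc_k(\delta,\mu)t^{k-3/2}$. Up to a smooth positive factor, $A_k(g_{a11})$ equals $c_k(\delta,\mu)$ with $\mu=\frac12\sqrt{s/6}-\frac1{2a}=O(\delta)$.

By Remark~\ref{rem:spectra}(ii), the Taylor coefficient of $\delta^j$ in $\Tr F(Q)$ is
$$\frac{(-t)^j}{j!}\sum_{N\ge1}2N\,S_j(N)\,e^{-tN^2},\qquad S_j(N)={\sum_l}'\,l^{2j},$$
where $l=-N,-N+2,\dots,N$ and the two extreme terms have weight $\frac12$. We have $\sum_l'e^{il\vartheta}=\sin(N\vartheta)\cot\vartheta$. So $S_j$ is an odd polynomial with linear coefficient $4^jB_{2j}\ne0$, where $B_{2j}$ is the Bernoulli number. By Poisson summation, $\sum_{N\ge1}2N^{2i+2}e^{-tN^2}=\Gamma(i+\frac32)t^{-i-3/2}+O(t^\infty)$. Thus $\delta^j$ occurs only together with powers $t^{k-3/2}$ for which $k\le j$, and $k=j$ does occur. Hence $c_k(\delta,0)$ vanishes to order exactly $k$.

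Now consider the $\mu$-derivatives $\Tr F^{(j)}(Q)$. The function $F^{(2i)}$ is obtained by applying a polynomial in $t\partial_t$ to $F$ and multiplying by $t^i$. So $\partial_\mu^{2i}c_k(\delta,0)$ is a constant multiple of $c_{k-i}(\delta,0)$, and it contributes $O(\delta^{k+i})$ to $c_k(\delta,\mu)$. For odd $j$, only the eigenvalues $-aN$ contribute to the trace, and Poisson summation gives a multiple of $t^{j/2-1}$, up to $O(t^\infty)$. So the only odd power of $\mu$ in $c_k$ is $\mu^{2k-1}$. For $k\ge2$ we conclude that $c_k(\delta,\mu)=c_k(\delta,0)+O(\delta^{k+1})$.
\end{proof}

\begin{corollary}\label{cor:Phi}
Left-invariant metrics near $g_0$ are distinguished from one another, up to isometry, by $\bar s,A_2,A_3$. They satisfy $A_4=\Phi(A_2,A_3)$ for a smooth function $\Phi$ with $\Phi(0)=0$ and $d\Phi(0)=0$.
\end{corollary}

\begin{proof}
Normalize $abc=1$, and let $p_2,p_3$ be the second and third power sums of $\log a,\log b,\log c$. They determine $a,b,c$ up to order. A smooth symmetric function is a smooth function of the power sums~\cite{Gl}, so $A_k(\gabc)=\alpha_k(p_2,p_3)$ with $\alpha_k$ smooth. Along the Berger metrics we have $(p_2,p_3)=(6u^2,6u^3)$ with $u=\frac16\log(1+\delta)$. Lemma~\ref{lem:berger} therefore shows that at the origin
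$$\alpha_2=\alpha_3=\alpha_4=0,\qquad\partial_1\alpha_2\ne0,\qquad\partial_1\alpha_3=0\ne\partial_2\alpha_3,\qquad d\alpha_4=0 .$$
So $(\alpha_2,\alpha_3)$ is a local diffeomorphism, and we can take $\Phi=\alpha_4\circ(\alpha_2,\alpha_3)^{-1}$.
\end{proof}

\subsection{The second variation at the round metric}

\begin{proposition}\label{prop:hess}
The metric $g_0$ is critical for $A_2,A_3,A_4$. There is $c>0$ such that
$$d^2A_4|_{g_0}(h,h)\le-c\,\|h\|_{H^4}^2$$
for every divergence-free symmetric tensor $h$ whose average under left translations is zero.
\end{proposition}

\begin{proof}
\emph{Step 1: Reductions.}
An $\SO(4)$-invariant linear functional on symmetric tensors vanishes if it vanishes on $g_0$. This proves the first statement. By Remark~\ref{rem:spectra}(i) and Poisson summation, $a_4(\,\cdot\,,\frac12)$ is zero on all multiples of $g_0$, so these are critical points of it as well. Hence the Hessians of $A_4$ and $a_4(\,\cdot\,,\frac12)$ at $g_0$ differ by a positive factor. They can be computed along any curve of metrics, they are $\SO(4)$-invariant, and the Lie derivatives $\mathcal L_Xg_0$ lie in their kernel.

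Modulo Lie derivatives, the symmetric tensors on $S^3$ split into the following pairwise inequivalent irreducible modules:
\begin{itemize}
\item the tensors $fg_0$ with $\Delta f=(L^2-1)f$, where $L=1$ or $L\ge3$;
\item the trace-free, divergence-free tensors of type $V_N\otimes V_{N+4}$ or $V_{N+4}\otimes V_N$, where $N\ge0$.
\end{itemize}
The left-invariant ones are those with $L=1$ and those of type $V_0\otimes V_4$. Projecting $fg_0$ to the divergence-free tensors does not increase its $L^2$-norm. Let $\kappa$ denote the coefficient of $\epsilon^2t^{5/2}$ in $\Tr e^{-t(D_\epsilon+1/2)^2}$, for a curve of metrics $g_\epsilon$ whose tangent vector has fixed $L^2$-norm and lies in one of the remaining modules. It suffices to show that $\kappa\le-cL^8$, respectively $\kappa\le-c(N+1)^8$.

\emph{Step 2: A residue formula.}
Identify the spaces of $L^2$-spinors unitarily as in~\cite{BG}, and write $D_\epsilon+\frac12=P+\epsilon P_1+\epsilon^2P_2+\cdots$. Let $\Pi_m$ be the eigenprojections of $P$, and put $W(m,m')=\|\Pi_mP_1\Pi_{m'}\|^2_{\mathrm{HS}}$. With $F(x)=e^{-tx^2}$, Duhamel's formula shows that the coefficient of $\epsilon^2$ in the heat trace is
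\begin{equation}\label{eq:duhamel}
\sum_m\Bigl(F'(m)\Tr(\Pi_mP_2)+\tfrac12F''(m)W(m,m)+F'(m)\sum_{m'\ne m}\frac{W(m,m')}{m-m'}\Bigr).
\end{equation}
The average of $P_2$ under $\operatorname{Spin}(4)$ is an invariant operator of first order, hence a linear combination of $P$ and the identity. So $\Tr(\Pi_mP_2)$ is a polynomial in $m$.

Call a function of $m$ \emph{negligible} if it agrees with a polynomial for $m\gg0$ and with a polynomial for $m\ll0$. We will see that $W(m,m)$ is negligible, and that for large $|m|$
\begin{equation}\label{eq:poles}
\sum_{m'\ne m}\frac{W(m,m')}{m-m'}=\sum_\nu\frac{r_\nu}{m-\nu}+\text{negligible},
\end{equation}
with finitely many poles $\nu$.

If $j$ is even, then the only nonintegral power of $t$ in the expansion of $\sum_{m>m_0}m^je^{-tm^2}$ is $\frac12\Gamma(\frac{j+1}2)t^{-(j+1)/2}$. If $j>0$ is odd, there is none. So neither negligible functions nor finitely many values of $m$ contribute to the coefficient of $t^{5/2}$ in~\eqref{eq:duhamel}. Combining $m$ and $-m$, the pole $\nu$ contributes
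$$-4t\,r_\nu\sum_{m>m_0}\Bigl(1+\frac{\nu^2}{m^2}+\frac{\nu^4}{m^4}+O(m^{-6})\Bigr)e^{-tm^2}.$$
The sum arising from $O(m^{-6})$ is of class $C^2$ on $t\ge0$. Therefore
\begin{equation}\label{eq:kappa}
\kappa=-\frac{8\sqrt\pi}3\sum_\nu r_\nu\,\nu^4 .
\end{equation}

\emph{Step 3: Conformal variations.}
Let $g_\epsilon=e^{2\epsilon f}g_0$ with $\Delta f=(L^2-1)f$ and $\fint f^2=1$. By conformal covariance, $D_\epsilon=e^{-\epsilon f/2}De^{-\epsilon f/2}$, so $P_1=-\frac12(fD+Df)$. We have $\Pi_m=\frac{m+P}{2m}Q_m$, where $Q_m$ is the scalar projection onto $\ker(\Delta+1-m^2)$. Put $T=Q_mfQ_{m'}$.

The operator $Q_m$ is convolution with $|m|$ times the character of $V_{|m|-1}$. So the Clebsch--Gordan rule gives $\Tr TT^*=|mm'|/L$ if $V_{L-1}\subset V_{|m|-1}\otimes V_{|m'|-1}$, and $T=0$ otherwise. From $\sum_\ell[X_\ell,[X_\ell,T]]=-(L^2-1)T$ we get
$$-2\sum_\ell X_\ell TX_\ell=(m^2+m'^2-1-L^2)\,T.$$
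Now use $P=\sum e_\ell\cdot X_\ell-1$ and $\operatorname{tr}(e_ke_\ell)=-2\delta_{k\ell}$, and write $y=m+m'-1$. If $T\ne0$, we obtain
$$W(m,m')=\frac{y^2}4\,\Tr(\Pi_mf\Pi_{m'}f)=\sgn(mm')\,\frac{y^2(y^2-L^2)}{16L}.$$
If $m,m'$ have the same sign, then $m-m'$ ranges over a fixed finite set, and the corresponding terms are negligible. If the signs are opposite, then $2\nu=m+m'$ ranges over $1-L,3-L,\dots,L-1$, and $m-m'=2(m-\nu)$. So~\eqref{eq:poles} holds with
$$r_\nu=\frac{y^2(L^2-y^2)}{32L}\ge0,\qquad y=2\nu-1\in\{-L,-L+2,\dots,L-2\}.$$
For $L\ge3$, the term $y=L-2$ shows that $\sum r_\nu\nu^4>0$. Comparison with an integral then gives $\sum r_\nu\nu^4\ge cL^8$.

\emph{Step 4: Trace-free, divergence-free variations.}
We use the polynomial form of the Clebsch--Gordan calculus; see~\cite{Bg}. Normalize $V_n$ by $\|\alpha^n\|=|\alpha|^n$, and let $[\,\cdot\,,\cdot\,]$ be the determinant on $\C^2$. For $n_1=k+p$, $n_2=k+q$, $n_3=p+q$, the invariant form
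$$\tau(\alpha)=[\alpha_1,\alpha_2]^k[\alpha_1,\alpha_3]^p[\alpha_2,\alpha_3]^q$$
on $V_{n_1}\otimes V_{n_2}\otimes V_{n_3}$ has squared norm
$$\Theta(k,p,q)=\frac{(k+p+q+1)!\,k!\,p!\,q!}{n_1!\,n_2!\,n_3!}.$$
Let $u_i(x)=[\alpha_i,x\beta_i]$ for $x\in\SU(2)$. By Schur orthogonality, the map $\alpha_i^n\otimes\beta_i^n\mapsto\sqrt{n+1}\,u_i^n$ is isometric for the normalized measure, and $\fint u_1^{n_1}u_2^{n_2}u_3^{n_3}=\tau(\alpha)\tau(\beta)/\Theta(k,p,q)$.

Put $n_3=N$ and $\gamma=\beta_3$. Let $X$ be the complex left-invariant vector field given by the nilpotent matrix $\beta\mapsto[\gamma,\beta]\gamma$. The tensors $h=u_3^N\,X\otimes X$ span the complexified module of type $V_N\otimes V_{N+4}$. For trace-free, divergence-free $h$, one has $P_1=-\frac12\sum_\ell e_\ell\cdot\nabla_{h(e_\ell)}$ by~\cite{BG}. Since Clifford multiplication by $X$ has square zero, this becomes $P_1\psi=-\frac12u_3^N\,X\cdot X(\psi)$. For $\psi_i=u_i^{n_i}\zeta_i$ with $\zeta_i\in\C^2$, it follows that
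\begin{equation}\label{eq:form}
\fint[\psi_1,P_1\psi_2]=\pm\frac{k\,\tau(\alpha)}{2\,\Theta(k,p,q)}\,[\beta_1,\beta_2]^{k-1}[\beta_1,\gamma]^{p+1}[\beta_2,\gamma]^{q+1}[\zeta_1,\gamma][\zeta_2,\gamma].
\end{equation}
The quaternionic structure of $\C^2$ commutes with $D$. So $W(m_1,m_2)$ is the squared norm of this bilinear form on the eigenspaces with $|m_i|=n_i+1$.

To restrict a form on $V_n\otimes\C^2$ to $V_{n+1}$, one sets $\zeta=\beta$. To restrict it to $V_{n-1}$, one applies $(n(n+1))^{-1/2}[\partial_\beta,\partial_\zeta]$. In~\eqref{eq:form}, up to sign, $[\partial_{\beta_i},\partial_{\zeta_i}]$ deletes the factor $[\zeta_i,\gamma]$ and differentiates with respect to $\beta_i$ in direction $\gamma$. For the signs $(-,-)$, $(-,+)$, $(+,+)$ of $(m_1,m_2)$, this produces the invariant forms with exponents
$$(k-1,p+2,q+2),\qquad(k-2,p+3,q+1),\qquad(k-3,p+2,q+2),$$
and with factors $k$, $k(k-1)$, $k(k-1)(k-2)$, respectively. By Schur's lemma, the value of $W$ for a unit tensor $h$ is its mean over an orthonormal basis of $V_N\otimes V_{N+4}$. Insert the formula for $\Theta$, and put $K=k+N$ and $c_N=c_*N!/(N+5)!$, where $c_*>0$ is an absolute constant. In the three cases we find
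\begin{align*}
W_{--}&=c_N\,k(K+2)(K+3)(K+4)\,(p+1)(p+2)(q+1)(q+2),\\
W_{-+}&=c_N\,k(k-1)(K+2)(K+3)\,(p+1)(p+2)(p+3)(q+1),\\
W_{++}&=c_N\,k(k-1)(k-2)(K+2)\,(p+1)(p+2)(q+1)(q+2).
\end{align*}
Here $p+q=N$, so the terms with equal signs are negligible. For opposite signs we have $m_1+m_2=q-p\eqqcolon2\nu$ and $d\coloneqq m_2-m_1=2k+N+2$. Moreover,
$$16\,k(k-1)(K+2)(K+3)=\bigl(d^2-(N+2)^2\bigr)\bigl(d^2-(N+4)^2\bigr).$$
This is even in $d$, and $m-m'=2(m-\nu)=\pm d$ for either sign of $m$. So~\eqref{eq:poles} holds with
$$r_\nu=\frac{c_N}{32}(N+2)^2(N+4)^2(p+1)(p+2)(p+3)(q+1)>0,\qquad\nu=\frac N2-p,$$
for $p=0,\dots,N$. For $N\ge1$ it follows that $\sum r_\nu\nu^4\ge c(N+1)^8$.

Finally, an orientation-reversing isometry interchanges the types $V_N\otimes V_{N+4}$ and $V_{N+4}\otimes V_N$, and it replaces $m$ by $1-m$. For the second type, the same residues therefore sit at the points $1-\nu$. We have $\sum r_\nu(1-\nu)^4\ge c(N+1)^8$ for all $N\ge0$, now including $N=0$. By~\eqref{eq:kappa}, this completes the proof.
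\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\Psi=\Phi(A_2,A_3)-A_4$. By Corollary~\ref{cor:Phi}, $\Psi$ vanishes on the left-invariant metrics near $g_0$, and $d^2\Psi|_{g_0}=-d^2A_4|_{g_0}$. By Ebin's slice theorem~\cite{Eb}, a metric $g$ which is $H^4$-close to $g_0$ can be pulled back, by a diffeomorphism close to the identity, to a metric which is $H^4$-close to $g_0$ and divergence-free with respect to $g_0$. Write the latter as $\bar g+h$, where $\bar g$ is its average under left translations. Then $h$ satisfies the hypotheses of Proposition~\ref{prop:hess}.

The functional $d\Psi|_{\bar g}$ is invariant under left translations, so $d\Psi|_{\bar g}(h)=0$. Since $\Psi(\bar g)=0$ and $d^2\Psi$ is continuous, Taylor's formula gives
$$\Psi(g)=\Psi(\bar g+h)\ge\tfrac c4\|h\|_{H^4}^2$$
if $\mathcal U$ is small. This proves~(i). Part~(ii) follows from~(i) and Corollary~\ref{cor:Phi}.
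\end{proof}

\section{Control of the scalar curvature}\label{sec:schur}

\noindent
The hypotheses of the next proposition involve only the invariants~\eqref{eq:a012}.

\begin{proposition}\label{prop:schur}
There are $\eta,C>0$ such that every closed Riemannian $3$-manifold $M$ with $\bar s=6$ and $\fint|E|^2\le\eta$ satisfies
$$\fint|\Ric-2g|^2\le C\fint|E|^2\qquad\text{and}\qquad\diam M\le10 .$$
\end{proposition}

No lower bound on the volume of balls is available, so all local estimates have to be relative to the volume.

\subsection{Estimates on small balls}

Let $\theta\le\frac1{256}$ be a small absolute constant, to be restricted below. Call a ball $B=B(x,r)$ \emph{tame} if $r^4\fint_B|\Ric|^2\le\theta$.

Along a minimizing geodesic from $x$, write the volume element in polar coordinates as $J(t)^2\,dt\,d\xi$. Then $J(0)=0$, and the Riccati inequality reads
\begin{equation}\label{eq:riccati}
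J''\le-\tfrac12\Ric(\partial_t,\partial_t)\,J\le f\coloneqq\tfrac12|\Ric|\,J .
\end{equation}
Integrating $(tJ'-J)'\le tf$ twice gives
\begin{equation}\label{eq:concave}
\frac{J(t_2)}{t_2}\le\frac{J(t_1)}{t_1}+\int_0^{t_2}f\qquad\text{for }0<t_1\le t_2 .
\end{equation}

\begin{lemma}\label{lem:morrey}
Let $B=B(x,r)$ be tame.
\begin{itemize}
\item[(i)] $\vol B(x,\lambda r)\ge\frac18\lambda^3\vol B$ for $0<\lambda\le1$.
\item[(ii)] If $B'=B(x',r)$ is tame, too, and $d(x,x')\le r/2$, then every Lipschitz function $u$ satisfies
$$|u(x)-u(x')|\le Cr\,(\vol B)^{-1/4}\,\|\nabla u\|_{L^4(B\cup B')},$$
where $C$ is independent of $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=\vol B$. Let $I(\xi)$ be the integral of $f$ in direction $\xi$ up to the cut point or up to distance $r$, whichever comes first. By the Cauchy--Schwarz inequality, $\int I^2d\xi\le\theta V/(4r^3)$. Let $G\subset B$ consist of the points $\exp_x(t\xi)$ before the cut locus with $J(t)\ge2tI(\xi)$. Then $\vol(B\setminus G)\le\frac43r^3\int I^2d\xi\le\theta V$. By~\eqref{eq:concave}, the injective map $\exp_x(t\xi)\mapsto\exp_x(\lambda t\xi)$ has Jacobian at least $\lambda^3/4$ on $G$. This proves~(i). Together with H\"older's inequality, it also gives
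$$\int_G|u(x)-u|\le r\int_0^1V^{3/4}(4\lambda^{-3})^{1/4}\|\nabla u\|_{L^4(B)}\,d\lambda\le6rV^{3/4}\|\nabla u\|_{L^4(B)} .$$
For~(ii) we may assume $\vol B'\le V$. Define $G'\subset B'$ in the same way. Both balls contain $B(x,r/2)$, so $\vol(G\cap G')\ge V/64-2\theta V\ge V/128$. Now average $|u(x)-u|+|u(x')-u|$ over $G\cap G'$.
\end{proof}

\begin{lemma}\label{lem:localschur}
Let $\theta$ be sufficiently small. If all balls $B(y,t)$ with $d(x,y)+t\le r$ are tame, and $b=B(x,r/32)$, then
$$\fint_b\Bigl(s-\fint_bs\Bigr)^2\le C_\theta\fint_{B(x,r)}|E|^2 .$$
\end{lemma}

\begin{proof}
In this proof, $C$ is independent of $\theta$. Scale the metric so that $r=1$, and the measure so that $\vol B(x,1)=1$. Put $U=B(x,\frac13)$. For $y\in U$, the tame ball $B(y,\frac23)$ contains $U$. So Lemma~\ref{lem:morrey}(i) gives $\vol B(y,t)\ge t^3/C$ for $t\le\frac23$. The contracted Bianchi identity says that
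\begin{equation}\label{eq:bianchi}
\int s\,\dv Y=6\int\langle E,\nabla Y\rangle
\end{equation}
for all vector fields $Y$.

\emph{Step 1: $s$ is close to a harmonic function.}
Let $\varphi\in C_c^\infty(U)$. Integration by parts gives $\|\nabla\varphi\|_4^2\le C\osc_U\varphi\,\|\nabla^2\varphi\|_2$, and Lemma~\ref{lem:morrey}(ii) gives $\osc_U\varphi\le C\|\nabla\varphi\|_4$. Hence $\|\nabla\varphi\|_4\le C\|\nabla^2\varphi\|_2$. By Bochner's formula,
$$\|\nabla^2\varphi\|_2^2\le\|\Delta\varphi\|_2^2+\sqrt\theta\,\|\nabla\varphi\|_4^2,$$
so $\|\nabla^2\varphi\|_2\le2\|\Delta\varphi\|_2$ for small $\theta$. Let $u$ be the projection of $s$ onto the orthogonal complement of $\Delta C_c^\infty(U)$ in $L^2(U)$. Then $u$ is harmonic, and~\eqref{eq:bianchi} with $Y=\nabla\varphi$ yields $\|s-u\|_{L^2(U)}\le12\|E\|_{L^2(U)}$. Put $w=|E|+|s-u|$.

\emph{Step 2: $u$ is close to a constant.}
Call $(y,t)$ admissible if $d(x,y)+8t\le\frac14$. We claim that in this case
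\begin{equation}\label{eq:decay}
\osc_{B(y,t)}u\le C\theta^{1/4}\osc_{B(y,4t)}u+C_\theta\Bigl(\fint_{B(y,4t)}w^2\Bigr)^{1/2}.
\end{equation}
To prove this, rescale so that $t=1$ and $\vol B(y,4)=1$. Let $\chi$ be a cutoff function supported in $B(y,4)$, with $\chi=1$ on $B(y,3)$ and $|\nabla\chi|\le2$. Put
$$\omega=\osc_{B(y,4)}u,\quad I_1=\|\chi\nabla u\|_2,\quad I_2=\|\chi^2\nabla^2u\|_2,\quad I_4=\|\chi^2\nabla u\|_4 .$$
Caccioppoli's inequality, Bochner's formula, and integration by parts in $\int\chi^8|\nabla u|^4$ give, respectively,
$$I_1\le C\omega,\qquad I_2\le C(I_1+\theta^{1/4}I_4),\qquad I_4^2\le C\omega(I_1+I_2).$$
Hence $I_4\le C\theta^{1/4}\omega+C\sqrt{\omega I_1}$ and $I_2\le C\omega$. For $Y=\chi^2\nabla u$, identity~\eqref{eq:bianchi} gives
$$I_1^2=\int(s-u)\dv Y-6\int\langle E,\nabla Y\rangle\le C\|w\|_2(I_1+I_2)\le C\omega\|w\|_2 .$$
By Young's inequality, $I_4\le C\theta^{1/4}\omega+C_\theta\|w\|_2$. Since $\osc_{B(y,1)}u\le CI_4$ by Lemma~\ref{lem:morrey}, this proves~\eqref{eq:decay}.

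Let $\Lambda<\infty$ be the supremum of $t^{3/2}\osc_{B(y,t)}u$ over all admissible pairs. If $(y,t)$ is admissible, then so is $(y',t/2)$ for each $y'\in B(y,4t)$. Following radial geodesics, we get $t^{3/2}\osc_{B(y,4t)}u\le C\Lambda$. Now~\eqref{eq:decay} and the volume bound imply $\Lambda\le C\theta^{1/4}\Lambda+C_\theta\|w\|_{L^2(U)}$. For small $\theta$ we conclude that $\osc_bu\le C_\theta\|E\|_{L^2(U)}$. Together with Step~1, this proves the lemma.
\end{proof}

\subsection{The curvature scale}

Let $\tau(x)$ be the largest $t\le1$ such that $B(x,t')$ is tame for all $t'\le t$. If $\tau(x)<1$, then the ball $B(x,\tau(x))$ satisfies the tameness condition with equality. Since $M$ is compact, $\tau$ has a positive lower bound $\tau_0$. Divide $M$ into finitely many sets of diameter at most $\tau_0$. In each of them, choose a point where $\tau$ is at most $\frac32$ times its infimum over that set. Let $Z$ be the set of these points, and define
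$$\rho(x)\coloneqq\min_{z\in Z}\bigl(d(x,z)+2\tau(z)\bigr).$$
Then $\rho$ is $1$-Lipschitz and $0<\rho\le4\tau\le4$. So Lemma~\ref{lem:localschur} applies to $B_x\coloneqq B(x,\rho(x)/8)$. Put
$$b_x=B(x,\rho(x)/256),\qquad v(x)=\vol B_x,\qquad\sigma(x)=\fint_{b_x}s .$$
By Lemma~\ref{lem:morrey}(i), there is $C_0$, independent of $\theta$, such that
\begin{equation}\label{eq:sigma}
\sigma^2\le C_0\theta\rho^{-4}.
\end{equation}
We now fix $\theta$, requiring also $C_0\theta\le\frac14$. From here on, constants may depend on $\theta$.

Let $U_k(x)$ be the ball of radius $k$ about $x$ for the length metric of $\rho^{-2}g$. The function $\log\rho$ is $1$-Lipschitz for this metric, and $U_{1/300}(x)\subset b_x\subset B_x\subset U_1(x)$. By Lemma~\ref{lem:morrey}(i), small balls of this metric are uniformly doubling for the measure $\vol_g$. Iteration gives, for each $k\ge1$, a constant $C_k$ with two properties: $C_k^{-1}\le v(y)/v(x)\le C_k$ for $y\in U_k(x)$, and $U_k(x)$ is covered by at most $C_k$ balls $b_y$ with $y\in U_k(x)$. For $\varphi\ge0$ put $\varphi_k(x)=v(x)^{-1}\int_{U_k(x)}\varphi$. By Fubini's theorem,
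\begin{equation}\label{eq:fubini}
C_k^{-1}\int_M\varphi\le\int_M\varphi_k\le C_k\int_M\varphi .
\end{equation}
Write $e=|E|^2$. Applying Lemma~\ref{lem:localschur} along chains of overlapping balls $b_y$, we obtain
\begin{equation}\label{eq:chain}
\sup_{U_k(x)}|\sigma-\sigma(x)|^2+\frac1{v(x)}\int_{U_k(x)}\bigl|\Ric-\tfrac13\sigma(x)g\bigr|^2\le C_k\,e_{k+1}(x).
\end{equation}
In particular, \eqref{eq:fubini} and~\eqref{eq:chain} with $k=1$ give
\begin{equation}\label{eq:ricsigma}
\int_M\bigl|\Ric-\tfrac13\sigma g\bigr|^2\le C\int_Me .
\end{equation}

The next lemma is an approximate converse of~\eqref{eq:sigma}.

\begin{lemma}\label{lem:hardy}
With $A=2/\theta$, we have $\int_M\bigl(\rho^{-4}-A(1+\sigma^2)\bigr)_+\le C\int_Me$.
\end{lemma}

\begin{proof}
Order $Z$, and assign to each $x\in M$ the first $z\in Z$ which realizes the minimum in the definition of $\rho(x)$. The resulting cells are star-shaped about their points $z$. Up to a null set, $M$ is thus a disjoint union of minimizing segments $\{\exp_z(t\xi)\mid0<t<\ell\}$, where $\ell=\ell(z,\xi)$. On each of them, $\rho=\rho(z)+t$ and $\rho(z)=2\tau(z)$. Fix $K\ge2$ with $C_0(2K)^{-4}\le\frac14$. Call a segment \emph{long} if $\ell>K\rho(z)$, and let $S$ be the union of the long segments.

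Let $x,x'$ be points of one segment with parameters $t\le K\rho(z)$. Then $z,x'\in U_K(x)$ and $B_z\subset B(z,\tau(z))\subset U_1(z)$. If $\tau(z)<1$, then~\eqref{eq:chain} gives
\begin{equation}\label{eq:core}
\theta\,\tau(z)^{-4}=\fint_{B(z,\tau(z))}|\Ric|^2\le2\sigma(x')^2+Ce_{K+2}(x).
\end{equation}
Taking $x'=x$, we see that $\rho^{-4}\le A(1+\sigma^2)+Ce_{K+2}$ almost everywhere outside $S$; for $\tau(z)=1$ this is trivial. By~\eqref{eq:fubini}, it remains to bound $\int_S\rho^{-4}$.

On a long segment we have $\tau(z)<1$, because $\rho\le4$. Put $\rho_0=\rho(z)$, and let $x'$ have parameter $K\rho_0$. By~\eqref{eq:sigma}, $2\sigma(x')^2\le\frac12\theta\tau(z)^{-4}$. So~\eqref{eq:core} shows that $\rho_0^{-4}\le Ce_{K+2}$ on the part $t\le\rho_0$ of the segment. For $t\ge\rho_0$, inequality~\eqref{eq:concave} implies
$$\frac{J(t)^2}{t^2}\le6\rho_0^{-3}\int_0^{\rho_0}J^2+2\Bigl(\int_0^tf\Bigr)^2 .$$
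Divide by $t^2$, integrate, and use Hardy's inequality $\int_0^\ell(t^{-1}\int_0^tf)^2dt\le4\int_0^\ell f^2$. This gives
$$\int_0^\ell\rho^{-4}J^2\,dt\le7\rho_0^{-4}\int_0^{\rho_0}J^2\,dt+2\int_0^\ell|\Ric|^2J^2\,dt .$$
Now integrate over all long segments. By \eqref{eq:fubini}, \eqref{eq:ricsigma}, and~\eqref{eq:sigma},
$$\int_S\rho^{-4}\le C\int_Me+2\int_S|\Ric|^2\le C\int_Me+2C_0\theta\int_S\rho^{-4}.$$
Since $2C_0\theta\le\frac12$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schur}]
Define $c>0$ by $(3c)^{-4}=180A+1$, and fix $k$ with $c(k-1)>5$. We will take $\eta$ small in terms of these constants. Let
$$\varphi=e+\bigl(\rho^{-4}-A(1+\sigma^2)\bigr)_+ .$$
By Lemma~\ref{lem:hardy} and~\eqref{eq:fubini}, $\fint\varphi_{k+1}\le C\eta$. By~\eqref{eq:ricsigma}, $\fint\sigma\ge5$, hence $\int_{\{\sigma>1\}}\sigma^2\ge4\vol M$. So there is a point $x$ with
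\begin{equation}\label{eq:goodpoint}
\sigma(x)>1\qquad\text{and}\qquad\varphi_{k+1}(x)\le C\eta\,\sigma(x)^2 .
\end{equation}
Write $\sigma(x)=6R^{-2}$. By~\eqref{eq:chain}, we have $\frac12\sigma(x)\le\sigma\le2\sigma(x)$ on $U_k(x)$. In particular, $A(1+\sigma^2)\le180AR^{-4}$ there.

Suppose that $\rho(y)<cR$ for some $y\in U_{k-1}(x)$. Then $\rho<3cR$, and hence $\varphi\ge R^{-4}$, on $U_1(y)$. This set has volume at least $v(x)/C_k$, which contradicts~\eqref{eq:goodpoint}. So $\rho\ge cR$ on $U_{k-1}(x)$, and therefore $B(x,5R)\subset U_{k-1}(x)$.

Rescale temporarily so that $R=1$. By \eqref{eq:chain} and~\eqref{eq:goodpoint}, $\int_{B(x,5)}|\Ric-2g|^2\le C\eta\,v(x)$. On a minimizing geodesic from $x$, inequality~\eqref{eq:riccati} gives, for $\pi\le t\le5$,
$$J(t)\le J(t)+J(t-\pi)=\int_{t-\pi}^t\sin(t-t')\,(J''+J)(t')\,dt'\le\frac12\int_0^t|\Ric-2g|\,J .$$
Squaring and integrating, we get $\vol\bigl(B(x,5)\setminus B(x,\pi)\bigr)\le C\eta\,v(x)$. If there were a point $y$ with $d(x,y)=4$, then $\rho(y)\le1$ by~\eqref{eq:sigma}. So this annulus would contain $B_y$, whose volume is at least $v(x)/C_k$. For small $\eta$ this is impossible.

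Returning to the original scale, we have shown that $M=B(x,4R)=U_k(x)$. Now~\eqref{eq:chain} gives $\fint|\Ric-\frac13\sigma(x)g|^2\le C\fint e$. Taking the mean of the trace, we find $|\sigma(x)-6|^2\le C\fint e$. This proves the first assertion, and it shows that $\diam M\le8R\le10$ for small $\eta$.
\end{proof}

\section{Spectral determination among all manifolds}\label{sec:final}

\noindent
We first improve Proposition~\ref{prop:schur} to smooth convergence by means of the higher heat invariants, following the scheme of~\cite{An,BPP}. In this section, $L^p$-norms refer to the normalized volume measure.

\begin{lemma}\label{lem:conv}
Let $(M_i,g_i)$ be closed Riemannian spin $3$-manifolds with $\bar s=6$. Suppose that $a_2(g_i)/\vol M_i\to0$, and that $a_k(g_i)/\vol M_i$ is bounded for each $k$. Then a subsequence of the universal Riemannian coverings converges smoothly, modulo diffeomorphisms, to $(S^3,g_0)$.
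\end{lemma}

\begin{proof}
We drop the index and put $S=\Ric-2g$. By~\eqref{eq:a012} and Proposition~\ref{prop:schur}, $\|S\|_2\to0$ and $\diam M\le10$. Inequality~\eqref{eq:riccati} also holds with $|S|$ in place of $|\Ric|$, and hence so does Lemma~\ref{lem:morrey}. Taking $r=20$, we get $\|T\|_\infty\le\|T\|_2+C\|\nabla T\|_4$ for all tensors $T$.

We also use Hamilton's interpolation inequalities \cite[Section~12]{Ha1}. For $0<j\le n$, with constants independent of the metric, they read
\begin{equation}\label{eq:interp}
\|\nabla^jT\|_{2n/j}\le C\|T\|_\infty^{1-j/n}\|\nabla^nT\|_2^{j/n},\qquad
\|\nabla^jT\|_2\le C\|T\|_2^{1-j/n}\|\nabla^nT\|_2^{j/n}.
\end{equation}
The first of these, with $j=1$ and $n=2$, now yields
\begin{equation}\label{eq:sup}
\|T\|_\infty+\|\nabla T\|_4\le C\bigl(\|T\|_2+\|\nabla^2T\|_2\bigr).
\end{equation}
By~\eqref{eq:leading} for $k=4$, after an integration by parts in the cubic terms,
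\begin{align*}
\|\nabla^2S\|_2^2&\le C+C\fint\bigl(|\Ric||\nabla S|^2+|\Ric|^4\bigr)\\
&\le C+C\bigl(\|S\|_2\|\nabla^2S\|_2+\|S\|_2\|\nabla S\|_4^2+\|S\|_2^2\|S\|_\infty^2\bigr).
\end{align*}
Since $\|S\|_2\to0$, it follows from~\eqref{eq:sup} that $\|\nabla^2S\|_2$ and $\|S\|_\infty$ are bounded.

For $k\ge5$, a monomial of $\mathcal R_k$ contains $2n$ derivatives for some $n\le k-3$. After integration by parts, no factor carries more than $n$ of them. By H\"older's inequality and~\eqref{eq:interp}, the mean of the monomial is bounded by $C\|\nabla^n\Ric\|_2^2$. Inductively, \eqref{eq:leading} shows that $\|\nabla^jS\|_2$ is bounded for every $j$. By \eqref{eq:interp} and~\eqref{eq:sup}, $\|\nabla^jS\|_\infty\to0$ for every $j\ge0$.

In particular, the sectional curvatures tend uniformly to $1$. The universal coverings thus have bounded diameter, and their injectivity radii are bounded below by Klingenberg's estimate for simply connected, strictly quarter-pinched manifolds. By the smooth Cheeger--Gromov compactness theorem~\cite{Ha2}, a subsequence converges. The limit is closed, simply connected, and of constant curvature~$1$.
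\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Suppose that no such $\eps$ exists. Then there are Dirac isospectral pairs $M_i,M_i'$ such that $M_i'$ is covered by $(S^3,g_{a_ib_ic_i})$, the manifold $M_i$ is not, and the ratios of $a_i,b_i,c_i$ tend to $1$. By Weyl's law, $\dim M_i=3$. Scale each pair so that $M_i'$ has scalar curvature $6$; then $g_{a_ib_ic_i}\to g_0$. Reversing both orientations if necessary, we may assume that $S^3\to M_i'$ preserves the orientation.

The numbers $\bar s$, $a_k/\vol$, and $A_k$ are spectral invariants which do not change under finite coverings. So they agree for $M_i$ and $(S^3,g_{a_ib_ic_i})$, and Lemma~\ref{lem:conv} applies to the $M_i$. Along a subsequence, the universal covering of $M_i$ is therefore isometric to $(S^3,\tilde g_i)$, where $\tilde g_i\to g_0$ smoothly. After composing with a reflection of $(S^3,g_0)$ if necessary, this isometry preserves the orientation. Then $\bar s,A_2,A_3,A_4$ agree for $\tilde g_i$ and $g_{a_ib_ic_i}$. By Theorem~\ref{thm:local}(ii), these metrics are isometric for large $i$, a contradiction.
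\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cover}, $M$ is the quotient of $(S^3,\gabc)$ by a freely acting group $\Gamma$ of isometries. Since the spectrum determines the volume, $\Gamma$ is trivial in case~(i) and has order two in case~(ii). The isometry group of a left-invariant metric on $S^3$ is contained in $\operatorname{O}(4)$; see \cite[Section~2]{LSS}. The only involution in $\operatorname{O}(4)$ without fixed points on $S^3$ is $-\operatorname{Id}$. So $M$ is isometric to $(\SO(3),\gabc)$ in case~(ii).
\end{proof}

\end{document}
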